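\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\ord}{\mathop{\rm ord}}
\newcommand{\HdR}{H_{\rm dR}}
\newcommand{\lrbicross}{\mathbin{\blacktriangleright\!\!\triangleleft}}
\newcommand{\eproof}{$\quad\diamond$\bigskip}

\begin{document}

\title[DE RHAM COHOMOLOGY OF BICROSSPRODUCTS]{\rm\large
LIE GROUP MODELS AND THE FULL DE RHAM COHOMOLOGY OF FINITE GROUPS
AND BICROSSPRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
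\maketitle

\begin{abstract}
We determine the noncommutative de Rham cohomology in all degrees for a
class of bicovariant calculi on finite groups $X$ and on the
bicrossproducts of factorizations $X=GM$. We realise $X$ as the generic
stabiliser of a reductive group $R$ in a representation of dimension
$\dim R$. Under two conditions on the discriminant, the exterior algebra
has top degree $\dim R$ and the cohomology of $k(X)$ is that of $R$. For
connected calculi on bicrossproducts it is read off from a mean number of
rational points over $\F_q((z))$, when this is rational in $q$. The
conditions hold for an infinite family of Clifford groups and for the
transpositions in $S_3,S_4,S_5$, which explains the top degrees
$4,12,40$. Thus $S_5$ has the cohomology of $U(4)\times SU(5)$. The
cohomology of $k(S_4)\lrbicross k\Z_5$ has generators in degrees
$1,3,3,3,5,5,7,13$ and is not that of any compact Lie group.
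\end{abstract}

\section{Introduction}

A conjugation-stable subset $\CC$ of a finite group $X$ determines a
bicovariant calculus on $k(X)$, and Woronowicz's construction \cite{W}
extends it to a de Rham complex $\Omega=k(X)\otimes\Lambda$. The calculi
on the bicrossproduct $k(M)\lrbicross kG$ of a factorization $X=GM$ were
classified in \cite{BM} and made explicit by Ngakeu, Majid and Ezin
\cite{NME}. These authors proposed to view a calculus with $H^0=k.1$ as
the analogue of a connected Lie group, and found Poincar\'e duality in
the examples that they could finish. They also stressed how little was
understood about the full cohomology, already for finite groups.

General results are available for $q$-deformed classical groups
\cite{HS}, and one can reduce to invariant forms \cite{BB}. For
nonAbelian finite groups the complete answers in the literature are, as
far as we know, direct calculations for very small groups
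\cite{MR,CCDP}. The exterior algebra is itself the obstacle. For the
transpositions in $S_N$ it is the super version \cite{Ma} of the Nichols
quotient of the Fomin--Kirillov algebra \cite{FK}. When $N=3,4,5$ it has
dimension $12$, $576$, $8294400$ and top degree $4,12,40$, the last case
being known by computer. For $N\ge6$ it has recently been shown to be
infinite-dimensional \cite{AAHLRV}.

We show here that there is an actual Lie group behind these numbers. Let
a connected reductive group $R$ act on a vector space $U$ of the same
dimension, with an open orbit $R/X$. Under two conditions on the
boundary of the orbit (Definition~\ref{model}) we call $(R,U)$ a
{\em model} of $(X,\CC)$. Our main results, Theorems~\ref{top}
and~\ref{main} and Corollary~\ref{group}, then say that
\[ \hbox{top degree of }\Omega=\dim R,\qquad \HdR(k(X))\cong H^*(R). \]
For a bicrossproduct, let $\mu_M(q)$ be the mean number of rational
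points in a fibre of $R/M\to R/X$ over a random element of
$U(\F_q[[z]])$. If the calculus is connected and $\mu_M$ is a rational
function, the cohomology is an exterior algebra on generators of degrees
$2e_i-1$, where
\begin{equation}\label{mass}
\prod_i\frac1{1-q^{-e_i}}=\mu_M(q)\prod_i\frac1{1-q^{-d_i}}
\end{equation}
and the $d_i$ are the degrees of the basic invariants of $R$.

Section~2 reduces the problem to homological algebra of crossed modules,
Section~3 provides the geometry, and Section~4 contains the main results.
In Section~5 we verify the conditions for $S_3,S_4,S_5$ and for an
infinite family of nonAbelian 2-groups. Section~6 lists the resulting
cohomologies. It covers every nonAbelian symmetric group whose
transposition calculus has a volume form. It also shows where the
analogy with Lie groups ends: $k(S_4)\lrbicross k\Z_5$ is connected and
obeys Poincar\'e duality, yet no compact Lie group has its cohomology. We
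do not treat infinite-dimensional exterior algebras, nor do we give
models for the affine examples listed in \cite{AHV}.

Our starting point is the geometric description of Nichols algebras by
Kapranov and Schechtman \cite{KS}, which follows \cite{ETW}. The closest
earlier work is that of Chang \cite{Ch}. He used the same three
prehomogeneous spaces for $S_N$ to compactify Hurwitz spaces by
quasimaps, and computed the $S_N$-invariant ${\rm Ext}$ groups of the
Nichols algebra from Igusa zeta functions. Section~3 is a general form
of his approach, and the answer for $k(S_N)$ could also be obtained by
combining his calculation with our Section~2. What we add is the passage
to de Rham cohomology, the proof of finiteness and of the top degree,
formula (\ref{mass}) for bicrossproducts, and the infinite family.

\subsection*{Preliminaries}

We take $k=\C$. Throughout, $\CC\subset X\setminus\{e\}$ is stable under
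conjugation and inversion. The span $k\CC$ is a self-dual $X$-crossed
module with braiding $\Psi(a\otimes b)=aba^{-1}\otimes a$. We write
$\Lambda$ for its tensor algebra modulo the kernels of the Woronowicz
antisymmetrizers, i.e.\ the Nichols algebra of $-\Psi$. These kernels are
the same for $\Psi^{-1}$. A change between left and right conventions at
most inverts the $X$-grading, which affects nothing below.

Let $T_{j,n}$ be the part of ${\rm Tor}_j^\Lambda(k,k)$ of form degree
$n$. It is a crossed module. If $h(s)=\sum\dim\Lambda^n\,s^n$, the bar
complex gives
\begin{equation}\label{euler}
\sum_{j,n}(-1)^j\dim T_{j,n}\,s^n=1/h(s).
\end{equation}
Let $\Sym^n\C$ be the space of effective divisors of degree $n$ on $\C$.
The braid group acts on $(k\CC)^{\otimes n}$ through $\Psi$, defining a
local system of crossed modules on the open set of reduced divisors. Let
${\rm IC}_n$ be its intermediate extension, normalised to lie in degree
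zero on that open set.

\begin{theo}\cite[Section 3.3]{KS}\label{KS}
The stalk of ${\rm IC}_n$ at the divisor $n\cdot0$ has $i$-th cohomology
isomorphic to $T_{n-i,n}$ as a crossed module.
\end{theo}

For a connected reductive group $R$, the degrees $d_i$ are those of the
basic invariant polynomials on its Lie algebra. Thus $H^*(R)$ is an
exterior algebra on primitive elements of degrees $2d_i-1$, which sum to
$\dim R$. The split form has $q^{\dim R}\kappa(q)$ points over $\F_q$,
where $\kappa(q)=\prod_i(1-q^{-d_i})$.

\section{Reduction to crossed modules over $X$}

\subsection{The calculus on $k(M)\lrbicross kG$ defined by $\CC$}

Let $X=GM$ be a factorization such that every conjugacy class in $\CC$
meets $M$. Put $A=k(M)\lrbicross kG$. The dual $H=A^*$ has basis
$t\otimes\delta_v$, for $t\in M$ and $v\in G$, with
\[ (t'\otimes\delta_{v'})(t\otimes\delta_v)
=\delta_{v',t\triangleright v}\ t't\otimes\delta_v. \]
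The braided category of $D(H)$-modules is equivalent to that of
$X$-crossed modules \cite{BGM,Na}. We need two facts from the explicit
dictionary in \cite[Section~2.1]{NME}. First, the $H$-invariants of a
module $W$ are
\begin{equation}\label{inv}
W^H=\Big(\bigoplus_{x\in M}W_x\Big)^M .
\end{equation}
Second, in the canonical $D(H)$-module $H$, the group $X$ permutes the
basis and $t\otimes\delta_v$ has degree $v^{-1}t^{-1}v$. The part of
degree $e$ is $k(G)$, whose basis is permuted like the cosets of $M$.

For $a\in\CC$ let $f_a\in H$ be the sum of the basis elements of degree
$a$. The $f_a$ span a copy of $k\CC$, so the $f_a-\varepsilon(f_a)1$ span
a quantum tangent space $L\cong k\CC$. This is the calculus that we
study. For a single class it is the irreducible calculus of
\cite{BM,NME} given by that class and this trivial representation of the
centralizer. For $M=X$ it is the usual calculus on $k(X)$. In all cases
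$\dim\Omega^n(A)=|X|\dim\Lambda^n$.

\begin{lemma}\label{conn}
Suppose that $\CC\cap M$ generates $M$, and that $M$ is either $X$ or a
non-normal maximal subgroup. Then $\HdR^0(A)=k.1$.
\end{lemma}

\proof The closed functions form the annihilator of $HL$. So it suffices
to show that the unital subalgebra $K$ generated by the $f_a$ is $H$.
This is clear if $M=X$. Otherwise choose $b\in\CC\cap M$ with a conjugate
outside $M$. As $X=MG$, there is $v\in G$ with $vbv^{-1}\notin M$.

Now $K$ is a $D(H)$-submodule, so it contains the component of degree $e$
of $f_{b^{-1}}f_b$. By the product formula this is a function on $G$
equal to $1$ at $e$ and to $0$ at $v$. Thus $K\cap k(G)$ is an $X$-stable
unital subalgebra containing a nonconstant function. Maximality of $M$
forces $k(G)\subset K$. The products $f_a(e\otimes\delta_w)$ then give
every $t\otimes\delta_w$ with $t\in\CC\cap M$, and these generate $H$.
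\eproof

\subsection{De Rham cohomology from ${\rm Tor}$}

The following adapts Bott's treatment of the Chern--Weil homomorphism
\cite{Bo}. Put
\[ \beta_p=\sum_{j+n=p}\dim\,(T_{j,n})^H . \]

\begin{prop}\label{bott}
Suppose that $\Lambda$ is finite-dimensional and $\HdR^0(A)=k.1$. Then
$\HdR(A)$ is an exterior algebra on primitive elements of odd degrees
$2e_i-1$. If moreover $\beta_p=0$ for all odd $p$, then
\[ \prod_i(1-s^{e_i})^{-1}=\sum_p\beta_{2p}\,s^p . \]
\end{prop}

\proof By \cite{Br}, $\Omega=\Omega(A)$ is a differential graded Hopf
algebra. So $E=\HdR(A)$ is a finite-dimensional connected graded Hopf
algebra. The enveloping algebra of its Lie superalgebra $P$ of primitives
embeds in $E$ \cite{MM}. Hence $P$ is purely odd, and generates an
exterior algebra of dimension $2^{\dim P}$. The graded Hopf algebra
associated to the coradical filtration of $E$ is supercommutative and has
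primitive space $P$ (\cite[Section~11.2]{Sw}, with signs). By the
Hopf--Samelson theorem \cite{MM} it is the exterior algebra on $P$. Thus
$\dim E=2^{\dim P}$, which proves the first claim.

Consider the first quadrant double complex having in bidegree $(j,n)$ the
part of $\Omega^{\otimes j}$ of form degree $n$, with the cobar
differential and $d$. Taking $d$ first gives the cobar complex of $E$.
Its cohomology is polynomial on generators of total degrees $2e_i$. This
is even, so the total cohomology has Poincar\'e series
$\prod(1-s^{2e_i})^{-1}$.

Taking the cobar differential first gives ${\rm Ext}_{\Omega^*}(k,k)$.
The dual algebra $\Omega^*$ is the smash product of $H$ with the braided
exterior algebra of $L$, which corresponds to $\Lambda$ under the braided
equivalence. Since $H$ is semisimple, the term in bidegree $(j,n)$ has
dimension $\dim(T_{j,n})^H$. If this vanishes in odd total degree, the
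second spectral sequence degenerates as well. \eproof

\section{Lie group models and their moduli spaces}

\subsection{Models}

Let $R$ be a connected reductive group with Lie algebra $\mathfrak r$,
and let $U$ be a representation with $\dim U=\dim R=\ell$. For $u\in U$
put
\[ \alpha_u:\mathfrak r\to U,\quad \xi\mapsto\xi u,\qquad
f(u)=\det\alpha_u . \]
Then $f$ is homogeneous of degree $\ell$ and transforms by a character of
$R$. Suppose that $f\ne0$. Every orbit in $U^\circ=\{f\neq0\}$ is open,
so $U^\circ$ is a single orbit. Choose $u_0\in U^\circ$, with finite
stabiliser $X$. The orbit map $R\to U^\circ$ is an $X$-torsor.

An {\em arc} is an element $u\in U[[z]]$, and its {\em order} is the
order of vanishing of $f(u)$. The arcs of order $n$ are defined by
conditions on finitely many coefficients, so they have a codimension.
Each of them pulls back $R\to U^\circ$ to an $X$-torsor over $\C((z))$,
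whose monodromy is an element of $X$ up to conjugacy. The stabiliser of
the arc in $R[[z]]$ embeds in the automorphism group of this torsor,
which is the centralizer of the monodromy.

\begin{defin}\label{model}
We call $(R,U)$ a model of $(X,\CC)$ if the following hold.

(M1)\quad Monodromy is a bijection from the $R[[z]]$-orbits of arcs of
order one to the conjugacy classes in $\CC$, and the stabiliser of such
an arc is the whole centralizer.

(M2)\quad For $n\ge2$, the arcs of order $n$ have codimension greater
than $(n+1)/2$.
\end{defin}

In (M2) one may equally use arcs of order at least $n$, since the general
arc in each component of that set has finite order. The case $n=2$ then
says that $f$ is squarefree. The group $\pi_1(U^\circ)$ is generated by
meridians and maps onto $X$, so $\CC$ generates $X$. We fix a model for
Sections~3 and~4.

\subsection{The moduli spaces}

Let $\PP$ be the projective line with coordinate $z$ and an orbifold
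point of order $r=|X|$ at infinity, with chart $w=z^{-1/r}$. Let $Z_n$
classify triples $(P,u,\tau)$ as follows. Here $P$ is an $R$-bundle on
$\PP$, and $u$ is a section of the associated bundle $U_P$. The datum
$\tau$ is a trivialization of $P$ at $w=0$ taking $u$ to $u_0$. Finally
the divisor $D$ of $f(u)$ is required to have degree $n$. These are based
quasimaps in the sense of \cite{CKM}. Put
\[ \pi:Z_n\to\Sym^n\C,\quad (P,u,\tau)\mapsto D,\qquad
F_n=\pi^{-1}(n\cdot0). \]
Over $\PP\setminus D$ such a triple is the same thing as an $X$-torsor
framed at infinity. The group $X$ acts on $Z_n$ by changing $\tau$, and
the monodromy at infinity is a locally constant function $Z_n\to X$. In
this way the cohomology of each fibre is a crossed module. Scaling of $w$
gives a $\C^*$-action which contracts $\Sym^n\C$ to $n\cdot0$.

\begin{prop}\label{proper}
$Z_n$ is a smooth algebraic space of pure dimension $n$, and $\pi$ is
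proper.
\end{prop}

\proof Bundles with a section form an algebraic stack, locally of finite
type. An automorphism of a triple restricts to an automorphism of a
framed torsor on $\PP\setminus D$, so it is trivial. Hence $Z_n$ is an
algebraic space. The choice of $\tau$ is \'etale, and deformations of
$(P,u)$ are governed by the complex $\alpha_u:\mathfrak r_P\to U_P$. This
map is injective, with cokernel a torsion sheaf of length $n$. So there
are no obstructions, and the tangent space is
\begin{equation}\label{tangent}
\Gamma(\PP,{\rm coker}\,\alpha_u).
\end{equation}

Next we show that $Z_n$ is of finite type. Fix a faithful representation
$W$ of $R$. Since $R\to U^\circ$ is finite, there is an integer $c$ such
that $f^c$ times any matrix entry of $g^{\pm1}$ on $W$ is integral over
$\C[U]$. Given a triple, pass to the normalization of $\PP$ in its
$X$-torsor. There $P$ is trivialized away from $D$, locally by a solution
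$g$ of $gu_0=u$. On this curve we therefore have
\[ W\otimes\CO(-cD)\subset W_P\subset W\otimes\CO(cD). \]
Thus the Harder--Narasimhan slopes of $W_P$ lie in $[-cn,cn]$, and the
$W_P$ form a bounded family. Reductions of structure group to $R$ are of
finite type, as $GL(W)/R$ is affine, and so are the choices of $u,\tau$.

It remains to check the valuative criterion. Take a triple over the
fraction field of a discrete valuation ring $\oo$, whose divisor extends
to an $\oo$-point $D$ of $\Sym^n$. By Abhyankar's lemma, after a finite
extension of $\oo$ its $X$-torsor is unramified at the generic point of
the special fibre. By purity of the branch locus the torsor extends,
together with its framing, to $\PP_\oo\setminus D$. Now $(P,u)$ is
defined outside finitely many closed points of a regular surface. The
bundle extends across them because $R$ is reductive
\cite[Theorem~6.13]{CTS}, and the section extends by normality. Two
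extensions are isomorphic outside these points, and the isomorphism
extends because $R$ is affine. \eproof

By formal gluing \cite{BL}, a triple with divisor $D$ amounts to a framed
torsor on $\PP\setminus D$ together with an extension of it, as an arc
modulo $R[[z]]$, at each point of $D$. Choose disjoint paths from
infinity to these points. A framed torsor is then an arbitrary tuple of
framed local torsors, so that as reduced spaces
\begin{equation}\label{factor}
\pi^{-1}\Big(\sum_i n_iz_i\Big)\cong\prod_iF_{n_i}.
\end{equation}
Condition (M1) says exactly that $F_1=\CC$. Hence over the reduced
divisors $Z_n$ is the Hurwitz space of framed $X$-covers with local
monodromies in $\CC$. It is the covering with fibre $\CC^n$ and braid
action $\Psi$.

\subsection{Counting points}

Choose a finitely generated ring $B\subset\C$, containing $1/r$ and the
$r$-th roots of unity, over which our data are defined, with $R$ split
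and $X$ constant. We enlarge $B$ when necessary. The definition of $Z_n$
and the proof of Proposition~\ref{proper} apply over $B$, all our torsors
being tame. Given a homomorphism $B\to\F_q$, put $\oo=\F_q[[z]]$ and give
$U(\oo)$ its Haar probability measure.

For a subgroup $M\subset X$ and an arc $u\in U(\oo)$ of finite order, let
$r_M(u)$ be the number of $\F_q((z))$-points in the fibre of
$R/M\to U^\circ$ over $u$. Let $Y_n$ be the quotient stack by $M$ of the
part of $F_n$ with monodromy in $M$. Its points are counted with the
usual weights $1/|{\rm Aut}|$.

\begin{lemma}\label{count}
We have
\[ \#Y_n(\F_q)=\frac{q^n}{\kappa(q)}\int_{\ord f(u)=n}r_M(u)\,du . \]
\end{lemma}

\proof A point of $Y_n$ is a pair $(P,u)$ with divisor $n\cdot0$ and a
reduction to $M$ of its torsor on $\PP\setminus0$. Restriction identifies
$X$-torsors on $\PP\setminus0$ with those over $\F_q((z))$, since both
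are given by homomorphisms $\mu_r\times\hat\Z\to X$. The same holds for
$M$-torsors. Every $R$-bundle over $\oo$ is trivial by Lang's theorem. So
gluing gives
\[ \#Y_n(\F_q)=\sum_u\frac{r_M(u)}{|{\rm Stab}(u)|}, \]
summed over the $R(\oo)$-orbits of arcs of order $n$. The map
$g\mapsto gu$ on $R(\oo)$ is $|{\rm Stab}(u)|$-to-one, its Jacobian has
absolute value $|f(u)|=q^{-n}$, and $R(\oo)$ has volume $\kappa(q)$. The
orbit therefore has measure $q^{-n}\kappa(q)/|{\rm Stab}(u)|$. \eproof

\begin{prop}\label{small}
For $n\ge2$ we have $\dim F_n<(n-1)/2$. For all $n$ there are
isomorphisms of crossed modules $H^i(F_n)\cong T_{n-i,n}$.
\end{prop}

\proof Take $M=X$ in Lemma~\ref{count} and let $q$ grow. By the
Lang--Weil estimates, $\dim F_n$ is at most $n$ minus the codimension of
the arcs of order $n$. So (M2) gives the first claim. By (\ref{factor}),
the fibres of $\pi$ over a stratum of codimension $\sum(n_i-1)>0$ have
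dimension less than half of this number. Thus $\pi$ is a small proper map
with smooth source. The derived direct image of the constant sheaf is
then the intermediate extension of its restriction to the reduced
divisors, namely ${\rm IC}_n$. Now apply proper base change and
Theorem~\ref{KS}. \eproof

\section{Top degree and de Rham cohomology}

We come to the main results. The first one uses no information about the
relations of $\Lambda$.

\begin{theo}\label{top}
If $(X,\CC)$ has a model $(R,U)$, then $\Lambda^n=0$ for $n>\dim R$.
\end{theo}

\proof Let $Q=\sum z_i^2$, as a function on $\Sym^n\C$. We first show
that $Q\circ\pi$ has no critical point on $F_n$ when $n>\ell$.

Put $\eta(u)=df_u/f(u)\in U^*$. We recall a classical identity
\cite{Ki}. Take coordinates in which a maximal compact subgroup of $R$ is
unitary, and let $f^*$ be the polynomial on $U^*$ whose coefficients are
conjugate to those of $f$. The characters of $f$ and $f^*$ are inverse to
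each other and $\eta$ is equivariant. Hence
\begin{equation}\label{dual}
f(u)f^*(\eta(u))=b_0
\end{equation}
is constant on $U^\circ$. At a maximum of $|f|$ on the unit sphere we
have $\eta(u)=\ell\bar u$, so $b_0=\ell^\ell|f(u)|^2\ne0$.

Let a point of $F_n$ be given near $0$ by an arc $u$. By (\ref{tangent}),
each $v\in U[[z]]$ defines a tangent vector there. The sum of the squares
of the zeros of $f(u)$ is the residue of $z^2d\log f(u)$. Its derivative
in the direction $v$ is therefore
\[ {\rm Res}\ z^2\,d\langle\eta(u),v\rangle
=-2\,{\rm Res}\ z\,\langle\eta(u),v\rangle\,dz . \]
If this vanishes for every $v$, then $z\eta(u)\in U^*[[z]]$. By
(\ref{dual}), $f^*(z\eta(u))=b_0z^\ell/f(u)$ then has no pole, which
means that $n\le\ell$.

Now let $n>\ell$, and let $\varphi(D)=\chi(\pi^{-1}D)$. We write $\int$
for integration against the compactly supported Euler characteristic.
Vanishing cycles commute with proper direct images, so those of
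${\rm IC}_n$ along $Q$ have zero stalk at $n\cdot0$. Hence
$\varphi(n\cdot0)$ is the integral of $\varphi$ over the Milnor fibre,
which by homogeneity we may replace by $\{Q=1\}$. It is also the integral
of $\varphi$ over $\Sym^n\C$, because $\C^*$ has no other fixed point.
Thus
\begin{equation}\label{zero}
\int_{\Sym^n\C}\varphi-\int_{Q=1}\varphi=0 .
\end{equation}

We claim that the left side is the integral of $\varphi$ over the set
$\Sym^n\R$ of divisors with real support. For a positive definite real
quadratic form $Q$ in $d\geq1$ variables,
\[ \chi_c(\C^d)-\chi_c(\{Q=1\})=1-(1+(-1)^{d-1})=\chi_c(\R^d). \]
By inclusion and exclusion the same identity holds for the form
$\sum n_iz_i^2$ on the complement of the diagonals. It descends to the
free quotient by permutations of points of equal multiplicity. These
quotients are the strata of $\Sym^n\C$, and $\varphi$ is constant on each
of them. This proves the claim.

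The cells of $\Sym^n\R$ are indexed by the compositions of $n$. By
(\ref{factor}), equation (\ref{zero}) becomes
\[ \sum_{n_1+\cdots+n_p=n,\ n_i\geq 1}(-1)^p\prod_i\chi(F_{n_i})=0 . \]
The left side is the coefficient of $s^n$ in the inverse of
$\sum_{m\ge0}\chi(F_m)s^m$. By Proposition~\ref{small} and (\ref{euler}),
that inverse is $h(-s)$. So $\dim\Lambda^n=0$. \eproof

We say that $M$ has {\em rational mean} if, for a suitable $B$, there is
a rational function $\mu_M$ such that
\[ \int_{U(\F_q[[z]])}r_M(u)\,du=\mu_M(q) \]
for every homomorphism $B\to\F_q$.

\begin{theo}\label{main}
Let $(R,U)$ be a model of $(X,\CC)$, and give $A=k(M)\lrbicross kG$ the
calculus of Section~2.1. Suppose that $\HdR^0(A)=k.1$ and that $M$ has
rational mean. Then $\HdR(A)$ is the exterior algebra on primitive
generators of degrees $2e_i-1$, where the $e_i$ are determined by
(\ref{mass}).
\end{theo}

\proof By Proposition~\ref{small} and (\ref{inv}),
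\[ \beta_p=\sum_n\dim H^{2n-p}(Y_n), \]
and only $n\le p$ contribute. Fix $n_0\ge2$. Choose a finite residue
field of $B$ over which the \'etale Betti numbers of the $Y_n$, for
$n<n_0$, are those over $\C$. Let $\F_q$ run over its finite extensions.

The Frobenius eigenvalues on $H^i(F_n)$ have absolute value $q^{i/2}$.
Indeed, by \cite{De} the weights are at most $i$ because $F_n$ is proper.
They are at least $i$ because $Z_n$ is smooth, and
$H^i(Z_n)\cong H^i(F_n)$ by properness of $\pi$ and the contracting
action. The same then holds for the direct summand $H^i(Y_n)$.

By (M2) the arcs of order at least $n_0$ have measure $O(q^{-n_0/2})$,
and $r_M$ is bounded. Lemma~\ref{count} and the trace formula give
\[ \frac{\mu_M(q)}{\kappa(q)}
=\sum_{n<n_0}\sum_i(-1)^i\,{\rm Tr}\big(q^{-n}{\rm Frob}_q\,|\,H^i(Y_n)\big)
+O(q^{-n_0/2}). \]
An eigenvalue in the term $(n,i)$ has absolute value $q^{-p/2}$, where
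$p=2n-i$, and enters with the sign $(-1)^p$. So eigenvalues of equal
absolute value cannot cancel, and for $p<n_0$ there are exactly $\beta_p$
of absolute value $q^{-p/2}$.

Expand the left side as $\sum_ja_jq^{-j}$. If a finite sum
$\sum c_\lambda\lambda^m$ with distinct $\lambda$ is $O(\rho^m)$, then
$c_\lambda=0$ whenever $|\lambda|>\rho$. Applying this with $m$ the
degree of the extension, we find for $p<n_0$ that $\beta_p=0$ if $p$ is
odd and $\beta_p=a_{p/2}$ if $p$ is even. As $n_0$ was arbitrary, this
holds for all $p$. By Theorem~\ref{top} we may apply
Proposition~\ref{bott}, which gives (\ref{mass}). A product of this form
determines the $e_i$. \eproof

\begin{corol}\label{group}
If $(R,U)$ is a model of $(X,\CC)$, then $\HdR(k(X))\cong H^*(R)$ as
graded Hopf algebras. The top degree of $\Lambda$, and hence of
$\Omega(A)$ for every factorization as in Section~2.1, is exactly
$\dim R$.
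\end{corol}

\proof For $M=X$ the calculus is connected, since $\CC$ generates $X$,
and $r_X=1$. So the $e_i$ are the $d_i$. In particular $\HdR^\ell\ne0$,
whence $\Lambda^\ell\ne0$. Theorem~\ref{top} gives the rest. \eproof

\section{Models for symmetric groups and Clifford groups}

\subsection{The case $X=S_N$ with $N=3,4,5$}

Take
\[ U=S^3\C^2,\qquad \C^2\otimes S^2\C^3,\qquad \C^4\otimes\wedge^2\C^5, \]
and let $R$ be the image in $GL(U)$ of $GL_2$, $GL_2\times GL_3$,
$GL_4\times GL_5$ respectively. Then $\ell=4,12,40$. An element $u$
defines a subscheme $\Sigma_u\subset\PP^{N-2}$, cut out by a cubic, by
two conics, or by five Pfaffians. Let $U^{\rm fin}$ be the open set where
$\Sigma_u$ is finite. We use the following known facts.

(a)\quad There is an open orbit, and the basic relative invariant is
irreducible of degree $\ell$ \cite{SK}. It is therefore $f$, up to a
scalar.

(b)\quad The map $u\mapsto\Sigma_u$ identifies $[U^{\rm fin}/R]$ with the
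stack of finite flat Gorenstein schemes of degree $N$
(\cite{CE,Ca}, in the form of \cite[Section~3]{LVW}). In particular
$X=S_N$, and $f$ is the discriminant of $\Sigma_u$.

(c)\quad The largest root of the $b$-function of $f$ is $-5/6$, $-3/4$,
$-2/3$ respectively \cite[Appendix]{Ki}.

\begin{prop}\label{SN}
$(R,U)$ is a model for the class of transpositions in $S_N$.
\end{prop}

\proof We first examine $U$ outside codimension three. For $N=5$ we
discard the $u$ which are not injective as maps $\C^4\to\wedge^2\C^5$, a
set of codimension seven. The incidence variety
$I=\{(u,p):p\in\Sigma_u\}$ is then an affine bundle over a homogeneous
space, of total dimension $\ell$. Near $p$ the scheme $\Sigma_u$ is cut
out by $N-2$ equations, and the entries of their square Jacobian matrix
are independent fibre coordinates on $I$. So this matrix is singular
along an irreducible divisor, and has corank at least two only in
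codimension at least four.

The positive-dimensional components of fibres of $I\to U$ lie in this
divisor. They are not dense in it, since finite nonreduced $\Sigma_u$
exist. They therefore sweep out a set of dimension at most $\ell-2$, and
$U\setminus U^{\rm fin}$ has codimension at least three. Outside
codimension three, then, $\Sigma_u$ is a union of schemes
${\rm Spec}\,\C[y]/(y^{m_i})$. By (b) the orbit of such a $u$ has
codimension $\dim{\rm Aut}\,\Sigma_u=\sum(m_i-1)$. When this is at most
two, the discriminant is transversally smooth, a node or a cusp. Thus $f$
has multiplicity at most two outside codimension three.

For an arc of order one, $\alpha_{u(0)}$ has corank one. So $u(0)$ lies
in an orbit of codimension one, hence in $U^{\rm fin}$. By (b) these arcs
modulo $R[[z]]$ are the $\C[[z]]$-algebras of rank $N$ whose discriminant
has order one. Such an algebra is the normalization of $\C[[z]]$ in the
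\'etale $\C((z))$-algebra with monodromy a transposition, and has the
same automorphisms. This is (M1).

Let $c_n$ be the codimension of the arcs of order at least $n$. By (c)
and \cite[Theorem~10.6]{Ko}, the log canonical threshold of $f$ is at
least $2/3$. By \cite{Mu} this threshold is $\inf c_n/n$. So
$c_n\ge\lceil2n/3\rceil$, which exceeds $(n+1)/2$ for $n=2$ and $n\ge4$.

For $n=3$ we distinguish arcs by the multiplicity of $f$ at $u(0)$. If it
is one, order at least three imposes three independent conditions. If it
is two, $u(0)$ lies in codimension at least two and $u'(0)$ satisfies a
nonzero quadratic equation. If it is greater, $u(0)$ lies in codimension
at least three. So $c_3\ge3$, and (M2) holds. \eproof

\subsection{The case of the Clifford groups}

Let $m\ge3$, and let $\gamma_1,\dots,\gamma_m$ be orthonormal generators
of the Clifford algebra. The even monomials in them, with both signs,
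form a subgroup $X_m\subset{\rm Spin}_m$ of order $2^m$. Put
\[ \CC=\{\pm\gamma_i\gamma_{i+1}:\ 1\le i<m\}, \]
\[ R={\rm Spin}_m\times\prod_{j<m}GL_j,\qquad
U=\bigoplus_{j=1}^{m-1}{\rm Hom}(\C^j,\C^{j+1}), \]
where ${\rm Spin}_m$ acts on $\C^m$. Both $R$ and $U$ have dimension
$\ell=(m^3-m)/3$, and the standard inclusions have stabiliser $X_m$.

\begin{prop}\label{cliff}
$(R,U)$ is a model of $(X_m,\CC)$.
\end{prop}

\proof Write $u=(x_1,\dots,x_{m-1})$, and let $g_i$ be the Gram
determinant of $x_{m-1}\cdots x_i$. It is a relative invariant of degree
$2i(m-i)$, so $g=\prod g_i$ has degree $\ell$. We prove (M2) with $g$ in
place of $f$. Then $g$ is squarefree, so it divides $f$ and the two agree
up to a scalar. We compute codimensions as exponents of $q^{-1}$ in
measures over $\oo=\F_q[[z]]$.

Choose the $x_j$ in turn, taking a basis of $\oo^j$ adapted to the flag
given by the earlier maps. Modulo the saturated span of the preceding
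columns, column $t$ of $x_j$ is a uniformly distributed vector in a free
module of rank $j+2-t$. Let $a_{jt}$ be its order of divisibility by $z$.
Prescribed values of all $a_{jt}$ have codimension $\sum(j+2-t)a_{jt}$.
(This step is the count underlying Laumon's small resolution \cite{Ku}.)

The saturated images form a flag $V_1\subset\cdots\subset V_{m-1}$ in
$\oo^m$. By $GL_m(\oo)$-invariance it is uniformly distributed and
independent of the $a_{jt}$. Let $n_i$ be the order of the Gram
determinant of $V_i$, and put $\nu=\sum n_i$. Then
\[ \ord g_i=n_i+2\sum_{t\le i\le j}a_{jt},\qquad
\ord g=\nu+2\sum(j+1-t)a_{jt}. \]
If $c$ is the codimension of the flags with given $n_i$, the total
codimension is
\[ \tfrac12\ord g+\sum a_{jt}+(c-\nu/2). \]
So it suffices to show that $c\ge\nu/2$, and that $c\ge\nu/2+1$ if
$\nu\ge2$.

Both the flag variety and the nondegenerate symmetric matrices are smooth
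images of $GL_m$. We may therefore regard the $n_i$ as the orders of the
leading principal minors of a symmetric matrix $(s_{ab})$. Suppose that
$\nu>0$. Passing to a Schur complement, we may assume $n_1>0$. Give
$s_{ab}$ the weight $ab$. The term of least weight in the $i$-th minor is
$\pm\prod_{a+b=i+1}s_{ab}$. These monomials involve disjoint variables,
with exponents at most two, and the first is $s_{11}$. The conditions
that the minors have orders at least $n_i$ define a cone, whose dimension
cannot decrease when we degenerate the minors to these monomials. Hence
\[ c\ge n_1+\sum_{i>1}\lceil n_i/2\rceil . \]
This is at least $\nu/2$. It is at least $\nu/2+1$ unless $n_1=1$ and all
later $n_i$ are even. In that case, if $\nu\ge2$, the last nonzero $n_i$
is at least two. The automorphism $V_i\mapsto V_{m-i}^\perp$ of the flag
variety reverses the original sequence $(n_i)$, so the same bound applied
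to it gives $c\ge\nu/2+1$. This proves (M2).

An arc of order one has all $a_{jt}=0$. Modulo $\prod GL_j[[z]]$ it is a
flag with one $n_i$ equal to $1$ and the others zero. Then $\C[[z]]^m$ is
an orthogonal sum of $m-2$ unimodular lines and a hyperbolic plane. In
the plane, $V_i$ cuts out the line through $y_1+zy_2$ for a suitable
hyperbolic basis $y_1,y_2$. Since $m\ge3$, these flags form one
${\rm Spin}_m[[z]]$-orbit for each $i$.

Normalising the $i$-th and $(i+1)$-th orthogonal vectors of the flag
requires $\sqrt z$. So the monodromy lies in the conjugacy class
$\{\pm\gamma_i\gamma_{i+1}\}$. The stabiliser in $SO_m[[z]]$ consists of
the elements acting by a sign on each line and on the plane. Its preimage
in the spin group has order $2^{m-1}$, the order of the centralizer. This
is (M1). \eproof

\section{Cohomology computations}

\subsection{Cohomology of $k(S_N)$ and $k(X_m)$}

Corollary~\ref{group} and Section~5 give the following at once, since
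isogenous groups have the same complex cohomology.

\begin{theo}
(i)\quad With the transposition calculus, $k(S_3)$, $k(S_4)$ and $k(S_5)$
have top degrees $4,12,40$, and their de Rham cohomologies are those of
\[ U(2),\qquad U(3)\times SU(2),\qquad U(4)\times SU(5). \]
The generators have degrees $(1,3)$, $(1,3,3,5)$ and $(1,3,3,5,5,7,7,9)$.

(ii)\quad For every $m\ge3$, the calculus of Section~5.2 on $k(X_m)$ has
top degree $(m^3-m)/3$, and its de Rham cohomology is that of
\[ {\rm Spin}(m)\times U(1)\times U(2)\times\cdots\times U(m-1). \]
\end{theo}

The case of $S_3$ recovers \cite{MR}. Finite-dimensional Nichols algebras
over groups such as $X_m$, with commutator subgroup of order two, were
constructed by different means in \cite{Le}.

\subsection{Cohomology of $k(S_{N-1})\lrbicross k\Z_N$}

We now factorize $S_N$ with $M=S_{N-1}$ and $G=\Z_N$ generated by an
$N$-cycle. The transpositions give an irreducible calculus of dimension
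$\binom N2$, which is connected by Lemma~\ref{conn}. Here $r_M(u)$ is the
number of rational points of $\Sigma_u$. Its mean is given by the
following case of non-archimedean integral geometry, cf.~\cite{KL}.

\begin{lemma}\label{rice}
Let $\CG$ be a smooth projective scheme of relative dimension $d$ over
$\oo=\F_q[[z]]$, with a given projective embedding. The mean number of
common zeros in $\CG(\oo)$ of $d$ random linear forms with coefficients
in $\oo$ is $\#\CG(\F_q)/\#\PP^d(\F_q)$.
\end{lemma}

\proof In suitable linear coordinates a residue disc of $\CG$ is
parametrised by $(1,y,\phi(y))$, with $y\in(z\oo)^d$ and $\phi$ an
integral power series. The equations read $a_0+a_1y+a_2\phi(y)=0$. By
change of variables, the mean over $a_0$ of the number of solutions is
$\int|\det(a_1+a_2\phi'(y))|\,dy$. Its mean over $a_1$ does not depend on
$\phi$. So every residue disc contributes the same amount, depending only
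on $d$ and $q$. For a linear $\PP^d$ the total is $1$. \eproof

\begin{theo}\label{exotic}
For $N=3,4,5$, the de Rham cohomology of $k(S_{N-1})\lrbicross k\Z_N$ is
the exterior algebra on generators of degrees
\[ (1,3),\qquad (1,3,3,5),\qquad (1,3,3,3,5,5,7,13) \]
respectively. In each case Poincar\'e duality holds with respect to the
volume form. For $N=5$ no compact Lie group has these Betti numbers.
\end{theo}

\proof For $N=3,4$, $\Sigma_u$ is a random linear section of the twisted
cubic or of the Veronese surface. Lemma~\ref{rice} gives $\mu_M=1$.

For $N=5$ it is the intersection of ${\rm Gr}(2,5)\subset\PP^9$ with a
random $\PP^3$. The distribution of this $\PP^3$ is invariant under the
transitive action of $GL_{10}(\oo)$, so it is that of the zero set of six
random linear forms. Hence
\[ \mu_M(q)=\frac{\#{\rm Gr}(2,5)(\F_q)}{\#\PP^6(\F_q)}
=\frac{(1-q^{-4})(1-q^{-5})}{(1-q^{-2})(1-q^{-7})}. \]
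The $d_i$ are $1,2,2,3,3,4,4,5$. By Theorem~\ref{main} the $e_i$ are
$1,2,2,2,3,3,4,7$.

In each case the degrees of the generators add up to the top degree of
$\Omega$, which gives Poincar\'e duality. Finally, an irreducible Weyl
group with a basic invariant of degree $7$ has type $A_n$, $n\ge6$, or
$D_7$. It then also has one of degree $6$, and $6$ is not among the
$e_i$. \eproof

The difference between $k(S_5)$ and this bicrossproduct can be checked by
hand in low degree. The space $T_{2,2}=\ker({\rm id}-\Psi)$ has a basis
indexed by the braid orbits on $\CC\times\CC$. These fall into three
classes under $S_5$. Those with product in $S_4$ fall into four classes
under $S_4$, since the pairs $(a,a)$ split according to whether
$a\in S_4$. So $\beta_4=3$ and $\beta_4=4$ respectively, in agreement
with two and three generators of degree $3$.

Every finite loop space of rank less than $66$ has the rational
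cohomology of a compact Lie group \cite{ABGP}. The cohomology of the
$120$-dimensional quantum group $k(S_4)\lrbicross k\Z_5$ is therefore not
that of any finite loop space either.

\end{document}
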